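\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\Lb}{\bar{\mathcal{L}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\LL}{LL}

\title{Primitive factorisations of a Coxeter element\\ and Galois covers of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textsc{Abstract.} Let $c$ be a Coxeter element of a well-generated complex reflection group $W\subseteq\GL(V)$. Ripoll classified the Hurwitz orbits of primitive factorisations of $c$, and counted the submaximal ones. His proofs, like the later ones, start from Bessis's trivialisation theorem, which depends on case-by-case computations of reduced decompositions. We give a short proof that needs none of these inputs. A factorisation of $c$ defines a Galois cover of the line. An Euler characteristic vanishes, so the cover has a unique equivariant map to $V$ with prescribed simple poles. This map inverts Bessis's construction, and Ripoll's theorems follow quickly.

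\medskip
\noindent\textbf{Keywords:} complex reflection group, Coxeter element, Hurwitz action, Lyashko-Looijenga morphism, Galois cover.

\section*{Introduction}

Let $W\subseteq\GL(V)$ be a finite complex reflection group, with $V^W=0$ and $\dim V=n$. We assume that $W$ is \emph{well-generated}, that is, generated by $n$ reflections. If $W$ is irreducible, let $d_1\le\dots\le d_n=h$ be its degrees and put $\zeta=e^{2i\pi/h}$. A \emph{Coxeter element} is then an element with a $\zeta$-eigenvector lying on no reflecting hyperplane. For reducible $W$, it is a product of Coxeter elements of the irreducible components. We fix a Coxeter element $c$.

Write $\ell(w)$ for the least number of reflections with product $w$, and $\Red(w)$ for the set of such shortest decompositions. A \emph{factorisation} of $c$ is a tuple $(w_1,\dots,w_p)$ in $W$ such that
\[ w_1\cdots w_p=c,\qquad \ell(w_1)+\dots+\ell(w_p)=\ell(c). \]
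It will be convenient to allow factors equal to $1$. The elements that occur as factors are the \emph{divisors} of $c$.

\subsection*{Hurwitz action and primitive factorisations}

The braid group $B_p$ acts on factorisations with $p$ factors: the generator $\sigma_i$ replaces $(w_i,w_{i+1})$ by $(w_{i+1},w_{i+1}^{-1}w_iw_{i+1})$. This is the \emph{Hurwitz action}. A factorisation is \emph{primitive} if one factor, the \emph{long factor}, has length at least $2$ and all the others are reflections. The main theorem of the first chapter of Ripoll's thesis \cite[Thm.~1.4]{These}, published in \cite{Ri10}, is the following.

\begin{main}[Ripoll]\label{thmA}
Two primitive factorisations of $c$ belong to the same Hurwitz orbit if and only if their long factors are conjugate in $W$.
\end{main}

\subsection*{Submaximal factorisations}

Suppose that $W$ is irreducible and $n\ge2$. Basic invariants $f_1,\dots,f_n$ can be chosen so that the discriminant of $W$, in the coordinates $y=(f_1,\dots,f_{n-1})\in Y:=\BC^{n-1}$ and $x=f_n$, is
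\begin{equation}\label{eqdelta}
\Delta_y(x)=x^n+a_2(y)x^{n-2}+\dots+a_n(y).
\end{equation}
The \emph{Lyashko-Looijenga morphism} is $\LL:y\mapsto(a_2(y),\dots,a_n(y))$. Let $J(y)$ be its Jacobian, and $D(y)$ the discriminant of the polynomial $\Delta_y$. Degrees are taken with $\deg f_i=d_i$, and $\doteq$ means equality up to a nonzero constant.

A \emph{flat} is an intersection of reflecting hyperplanes. Let $\Lb_2$ be the set of $W$-orbits of flats of codimension $2$. A divisor $w$ of $c$ has \emph{type} $\Lambda\in\Lb_2$ if $V^w\in\Lambda$. We shall see that the types correspond to the conjugacy classes of divisors of length $2$, and that the flats of an orbit $\Lambda$ project onto an irreducible hypersurface $\{D_\Lambda=0\}$ of $Y$. A primitive factorisation is \emph{submaximal} if its long factor has length $2$; its type is the type of that factor. The next statement gathers the results of the last chapter of the thesis \cite[Thms.~3.3, 3.6, 3.11]{These}, published in \cite{Ri12}.

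\begin{main}[Ripoll]\label{thmB}
For $\Lambda\in\Lb_2$, let $w$ be a divisor of $c$ of type $\Lambda$, and put $r_\Lambda=|\Red(w)|$.
\begin{enumerate}[(a)]
\item We have $D\doteq\prod_\Lambda D_\Lambda^{r_\Lambda}$ and $J\doteq\prod_\Lambda D_\Lambda^{r_\Lambda-1}$. The $D_\Lambda$ are exactly the ramified polynomials of $\LL$, and $D$ generates the ideal $(J)\cap\BC[a_2,\dots,a_n]$.
\item If $W$ is generated by reflections of order $2$, then $r_\Lambda$ is the order of $w$.
\item The restriction of $\LL$ to $\{D_\Lambda=0\}$ is finite of degree $\frac{(n-2)!\,h^{n-1}}{|W|}\deg D_\Lambda$ onto its image. The number of submaximal factorisations of type $\Lambda$ is $\frac{(n-1)!\,h^{n-1}}{|W|}\deg D_\Lambda$.
\item The total number of submaximal factorisations is
\[ \frac{(n-1)!\,h^{n-1}}{|W|}\left(\frac{(n-1)(n-2)}{2}\,h+\sum_{i=1}^{n-1}d_i\right). \]
\end{enumerate}
\end{main}

We prove both theorems in full. The Jacobian formula of the remaining chapter of the thesis is recovered on the way (Lemma~\ref{lemjac}).

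\subsection*{Earlier work}

Extending work of Lyashko and Looijenga \cite{Lo}, Bessis \cite[\S\S5--7]{Be15} attached a factorisation of $c$ to each $y\in Y$. His \emph{trivialisation theorem} says that this identifies the fibres of $\LL$ with sets of factorisations. The proof is indirect. One shows that $\LL$ is generically a covering of degree $n!h^n/|W|$. One then checks separately that $\Red(c)$ has that many elements, and that it is a single Hurwitz orbit. For real groups, both facts have uniform proofs: see \cite{De,Be03} for the orbit and \cite{CD,Do23} for the number. For the other groups, Bessis verified them along the classification, partly by computer.

Ripoll's arguments begin with this theorem. They go on to use a stratified covering property of $\LL$, parabolic Coxeter elements, and the different of a ring extension. Douvropoulos \cite{Do18} later counted all primitive factorisations, by lifting $\LL$ to the flats. He too starts from the trivialisation theorem, and he points out that neither its injectivity nor its surjectivity was accessible a priori. We know of no later proof that avoids the two checks.

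\subsection*{Method and outline}

Our contribution is to construct the point $y$ directly from the factorisation (Sections~\ref{seccover} and~\ref{sectriv}). The two checks then become consequences. Theorem~\ref{thmA} is proved in Section~\ref{sechur}, without any study of the morphism $\LL$, and Theorem~\ref{thmB} in Section~\ref{secLL}. The only facts about reflection groups that we quote are the four listed in Section~\ref{secsetting}, all of which underlie the earlier proofs too. The classification enters only through the standard fact (F3).

Several ingredients are borrowed. The factorisations of Section~\ref{secmono}, and the relation between multiplicity and codimension, are due to Bessis. In type $A$, the trivialisation theorem is classically deduced from Riemann's existence theorem \cite{Lo,LZ}, and our construction extends that argument. The dimension count in Lemma~\ref{lemvanish} is a standard one, in the spirit of Chevalley and Weil \cite{CW}; for Weyl group covers, compare Kanev \cite{Ka}. Recovering a point of an orbit space from monodromy data is also a theme of the theory of Frobenius manifolds \cite{Du,KMS}. The use of a connected open subset of a flat in Section~\ref{sechur}, and the degree computations at the end of Section~\ref{secLL}, are Ripoll's. Local degrees of $\LL$ were related to factorisations in \cite{These,Do18}.

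\section{Discriminant and geometric factorisations}

Here we attach a factorisation of $c$ to each point of $Y$. The group $W$ is irreducible from now on, except in the proof of Theorem~\ref{thmA}.

\subsection{Setting and notations}\label{secsetting}

For $z\in V$, let $L_z$ be the space of vectors fixed by the stabiliser of $z$. We use the following facts.
\begin{enumerate}[(F1)]
\item (Shephard-Todd, Chevalley, Steinberg; see \cite{LT}.) The map $f=(f_1,\dots,f_n):V\to\BC^n$ is finite, its fibres are the $W$-orbits, and $|W|=d_1\cdots d_n$, with all $d_i\ge2$. The space $L_z$ is the intersection of the reflecting hyperplanes through $z$. The discriminant $\Delta$ is the reduced equation of the image of the reflecting hyperplanes, and $f$ is an unramified Galois covering with group $W$ over $\{\Delta\neq0\}$.
\item (\cite[Ch.~6]{OT}.) There are $W$-equivariant polynomial vector fields $\xi_1,\dots,\xi_n$ on $V$ such that $\Delta\circ f\doteq\det\big(df_i(\xi_j)\big)$.
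\item (Orlik-Solomon duality \cite{OS}; see \cite[Thm.~2.4 and its proof]{Be15}.) We have $d_i<h$ for $i<n$, and the invariants can be chosen so that $\Delta$ has the form \eqref{eqdelta}, with $a_i$ weighted homogeneous of degree $ih$.
\item (Springer \cite[Thm.~4.2]{Sp}.) The element $c$ has order $h$ and eigenvalues $\zeta^{1-d_i}$. In particular $V^c=0$.
\end{enumerate}
We write $f=(\varphi,f_n)$, with $\varphi:V\to Y$. Note that $w\mapsto\codim V^w$ is subadditive, so that $\codim V^w\le\ell(w)$.

\begin{lemma}\label{lemmult}
If $f(z)=(y,x_0)$, then $\Delta_y$ vanishes at $x_0$ to order at least $\codim L_z$.
\end{lemma}

\begin{proof}
The entries of the matrix in (F2) are invariant, so they are polynomials in $(y,x)$. By equivariance, each $\xi_j(z)$ lies in $L_z$. At $(y,x_0)$ the matrix therefore has corank at least $k=\codim L_z$. After constant column operations, $k$ of its columns are divisible by $x-x_0$.
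\end{proof}

\subsection{Geometric factorisations}\label{secmono}

Choose $v_0$ outside the reflecting hyperplanes with $cv_0=\zeta v_0$. Since $f_i(v_0)=\zeta^{d_i}f_i(v_0)$, we can scale $v_0$ so that $f(v_0)=(0,\dots,0,1)$. Let $\psi$ be the local inverse of $f$ that sends this point to $v_0$. For $y\in Y$ and $|s|$ large, put
\[ v_y(s):=s\,\psi(y_1s^{-d_1},\dots,y_{n-1}s^{-d_{n-1}},1)=sv_0+O(1). \]
This is the only solution of $f(v)=(y,s^h)$ with $v/s$ close to $v_0$. By uniqueness, $v_y(\zeta s)=c\,v_y(s)$.

Let $x_1,\dots,x_p$ be distinct points in a disc $|x|<R$. Join $R$ to these points by simple arcs in the disc, which meet only at $R$. The \emph{lasso} $\gamma_j$ follows the $j$-th arc, makes a small positive turn around $x_j$, and comes back. We choose the arcs so that $\gamma_1\cdots\gamma_p$ is homotopic to the positive circle $|x|=R$; this is possible for any numbering of the points. The lassos freely generate the fundamental group of the punctured plane. When the points move without colliding, the lassos can be dragged along. If the set of points returns to its initial position, the final lassos are obtained from the initial ones by the Hurwitz action of the braid that has been traced \cite{Ar}.

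Now suppose that the $x_j$ include all the roots of $\Delta_y$. Continue $v_y(x^{1/h})$ along the real axis, from $+\infty$ down to $R$. This gives a point $b_y\in V$ over $(y,R)$. For a loop $\gamma$ at $R$ that avoids the roots, the lift of $(y,\gamma)$ starting at $b_y$ ends at $\rho_y(\gamma)b_y$, for a unique $\rho_y(\gamma)\in W$. The map $\rho_y$ is a homomorphism, and it sends the circle $|x|=R$ to $c$. Enlarging $R$ changes nothing. Since $b_y$ is continuous in $y$, the element $\rho_y(\gamma)$ \emph{stays constant when $y$ and $\gamma$ vary continuously}, as long as $\gamma$ avoids the roots.

\begin{lemma}\label{lemfact}
Let $w_j=\rho_y(\gamma_j)$, and let $m_j\ge0$ be the order of $\Delta_y$ at $x_j$. Then $\ell(c)=n$, and $(w_1,\dots,w_p)$ is a factorisation of $c$ with $\ell(w_j)=\codim V^{w_j}=m_j$. Moreover $V^{w_j}=L_{z_j}$ for some point $z_j$ over $(y,x_j)$.
\end{lemma}

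\begin{proof}
We have $w_1\cdots w_p=c$. As $f$ is finite, the lift of the $j$-th arc ends at a point $z_j$ over $(y,x_j)$, and $w_j$ fixes $z_j$. Hence $L_{z_j}\subseteq V^{w_j}$. By Lemma~\ref{lemmult},
\[ n=\codim V^c\le\sum_j\codim V^{w_j}\le\sum_j\codim L_{z_j}\le\sum_j m_j=n, \]
so equality holds term by term. In particular, a lasso around a simple root gives a reflection.

Since $\Delta$ is reduced and monic, there are points $y'$ arbitrarily near $y$ such that $\Delta_{y'}$ has simple roots. Then $\gamma_j$ splits into $m_j$ lassos around simple roots, so $\ell(w_j)\le m_j$ and $\ell(c)\le n$. The opposite inequalities follow from $\ell(w)\ge\codim V^w$.
\end{proof}

\section{The Galois cover attached to a factorisation}\label{seccover}

We now go in the opposite direction. Fix a factorisation $(w_1,\dots,w_p)$ of $c$, distinct points $x_1,\dots,x_p$, and lassos $\gamma_1,\dots,\gamma_p$. From $n\le\sum\codim V^{w_j}\le\sum\ell(w_j)=n$ we get
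\begin{equation}\label{eqcodim}
\codim V^{w_j}=\ell(w_j),\qquad \sum_j\codim V^{w_j}=n.
\end{equation}

Let $G=\langle w_1,\dots,w_p\rangle$. It contains $c$, so $V^G=0$. The homomorphism $\gamma_j\mapsto w_j$ defines a connected Galois covering of $\BC-\{x_1,\dots,x_p\}$ with group $G$. Filling in the punctures gives a compact Riemann surface $C$ with a $G$-action, and a quotient map $x:C\to\BP^1$. There is a base point $P_0$ over $R$ such that the lift of $\gamma_j$ from $P_0$ ends at $w_jP_0$.

The lift of the $j$-th arc ends at a point $P_j$ with stabiliser $\langle w_j\rangle$. The lift of $[R,+\infty]$ ends at a point $P_\infty$ with stabiliser $\langle c\rangle$. Near $P_\infty$, let $s$ be the branch of $x^{1/h}$ that is positive along this lift. Then $1/s$ is a local coordinate, and $s(cP)=\zeta s(P)$.

\begin{lemma}\label{lemvanish}
We have $\big(H^1(C,\BC)\otimes V\big)^G=0$.
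\end{lemma}

\begin{proof}
Draw a tree on $\BP^1$ with vertices $x_1,\dots,x_p,\infty$. It has $p$ edges and one face. Lift this cell decomposition to $C$. The group $G$ permutes the edges and the faces freely. So the complex of $G$-equivariant cochains with values in $V$ has the form
\[ V^c\oplus\bigoplus_{j=1}^pV^{w_j}\ \longrightarrow\ V^{\oplus p}\ \longrightarrow\ V. \]
By \eqref{eqcodim}, its Euler characteristic is $(pn-n)-pn+n=0$. Its cohomology groups are the spaces $(H^i(C,\BC)\otimes V)^G$. For $i=0$ and $i=2$ this space is $V^G=0$. Hence it vanishes for $i=1$ as well.
\end{proof}

\begin{propo}\label{propmap}
There is a unique $G$-equivariant holomorphic map $v:C-x^{-1}(\infty)\to V$ such that $v=sv_0+O(1)$ near $P_\infty$.
\end{propo}

\begin{proof}
As $cv_0=\zeta v_0$, the polar part $sv_0$ at $P_\infty$ is $\langle c\rangle$-equivariant. Its translates under $G$ thus form an equivariant family of polar parts on $x^{-1}(\infty)$. The obstruction to finding a meromorphic map $C\to V$ with exactly these polar parts lies in $(H^1(C,\CO)\otimes V)^G$. On a compact Riemann surface, the natural map $H^1(C,\BC)\to H^1(C,\CO)$ is onto (see \cite[\S\S18--19]{Fo} for these two classical facts). Taking $G$-invariants is exact, so the obstruction vanishes by Lemma~\ref{lemvanish}. Averaging a solution over $G$ gives $v$.

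The difference of two such maps is holomorphic on $C$. It is therefore constant, with value in $V^G=0$.
\end{proof}

\section{The trivialisation theorem}\label{sectriv}

The map $v$ yields the following form of Bessis's theorem.

\begin{theo}\label{thmtriv}
Let $x_1,\dots,x_p$ be distinct points with lassos $\gamma_1,\dots,\gamma_p$. Let $m_1,\dots,m_p\ge0$ be integers such that $\sum m_j=n$ and $\sum m_jx_j=0$. Then $y\mapsto(\rho_y(\gamma_1),\dots,\rho_y(\gamma_p))$ is a bijection
\[ \Big\{y\in Y\ \Big|\ \Delta_y=\prod_j(x-x_j)^{m_j}\Big\}\ \longrightarrow\ \big\{\text{factorisations }(w_1,\dots,w_p)\text{ of }c\text{ with }\ell(w_j)=m_j\big\}. \]
\end{theo}

\begin{proof}
The map is well defined by Lemma~\ref{lemfact}. Take a factorisation in the target, and let $C$ and $v$ be as in Section~\ref{seccover}.

\emph{Existence of a preimage.} The function $f_i\circ v$ is $G$-invariant, so it is an entire function of $x$. At infinity it equals $f_i(v_0)s^{d_i}+O(|s|^{d_i-1})$. This is $o(|x|)$ for $i<n$, and $x+o(|x|)$ for $i=n$. By Liouville's theorem,
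\[ f\circ v=(y,x+\kappa)\qquad\text{for some constants } y\in Y,\ \kappa\in\BC. \]
The vector $v(P_j)$ is fixed by $w_j$. By Lemma~\ref{lemmult} and \eqref{eqcodim}, $\Delta_y$ vanishes to order at least $m_j$ at $x_j+\kappa$. This accounts for all $n$ roots of $\Delta_y$. Their sum is $0$, so $\kappa=0$ and $\Delta_y=\prod(x-x_j)^{m_j}$.

Near $P_\infty$ we now have $f(v)=(y,s^h)$ and $v/s\to v_0$. So $v=v_y(s)$ there, and $v(P_0)=b_y$. The map $v$ sends the lift of $\gamma_j$ in $C$ to its lift in $V$, which therefore ends at $v(w_jP_0)=w_jb_y$. Thus $\rho_y(\gamma_j)=w_j$.

\emph{Uniqueness.} Let $y'$ be any preimage. Then $\rho_{y'}$ is the homomorphism defining $C$. So, away from the fibres over the $x_j$ and $\infty$, the map $(y',x)$ lifts to a $G$-equivariant holomorphic map $v'$ from $C$ to $V$, with $v'(P_0)=b_{y'}$. Since $f$ is proper, $v'$ is bounded near the fibres over the $x_j$, and extends across them. Near $P_\infty$ it equals $v_{y'}(s)=sv_0+O(1)$. Proposition~\ref{propmap} gives $v'=v$, whence $y'=y$.
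\end{proof}

\section{Hurwitz orbits of primitive factorisations}\label{sechur}

We first treat irreducible groups, with a marked factor of arbitrary length.

\begin{propo}\label{prophur}
Let $F=(u,r_1,\dots,r_q)$ and $F'=(u',r'_1,\dots,r'_q)$ be factorisations of $c$, where the $r_i$ and $r'_i$ are reflections. Suppose that $V^u$ and $V^{u'}$ are in the same $W$-orbit. Then $F'=F\cdot\beta$ for a braid $\beta$ whose permutation fixes $1$.
\end{propo}

\begin{proof}
Put $Z=V^u$ and $k=\codim Z=n-q$. Choose distinct points with $kx_1+x_2+\dots+x_{q+1}=0$, and lassos around them. By Theorem~\ref{thmtriv}, $F$ and $F'$ come from points $y$ and $y'$ of $Y$. By Lemma~\ref{lemfact}, there are $z\in V^u$ over $(y,x_1)$ and $z'\in V^{u'}$ over $(y',x_1)$. Replacing $z'$ by a point of its $W$-orbit, we may assume that $z'\in Z$.

Every $t\in Z$ is fixed by $u$, so $L_t\subseteq Z$. By Lemma~\ref{lemmult},
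\[ \Delta_{\varphi(t)}(x)=(x-f_n(t))^k\,Q_t(x), \]
where $Q_t$ is monic of degree $q$, with coefficients polynomial in $t$. Let $Z^0$ be the set of $t\in Z$ such that $(x-f_n(t))Q_t(x)$ has $q+1$ distinct roots. It is Zariski open in the vector space $Z$, hence path connected, and it contains $z$ and $z'$.

Follow a path from $z$ to $z'$ in $Z^0$. The $q+1$ roots trace a braid, in which the strand $f_n(t)$ goes from $x_1$ to $x_1$. Drag the lassos along. Their images under $\rho_{\varphi(t)}$ stay constant. So $\rho_{y'}$ takes the values $F$ on the final lassos, and the values $F'$ on the initial ones. These two systems of lassos differ by the Hurwitz action of the braid, and therefore so do $F$ and $F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
A Hurwitz move permutes the conjugacy classes of the factors, and $\ell$ is invariant under conjugation. This gives the ``only if'' part.

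Conversely, Hurwitz moves bring the long factors to the first position without changing them. So consider $F=(u,r_1,\dots,r_q)$ and $F'=(u',r'_1,\dots,r'_q)$, with $u$ and $u'$ conjugate. If $W$ is irreducible, Proposition~\ref{prophur} applies.

In general, write $W=\prod W_i$ with $W_i$ irreducible. Each $W_i$ is well-generated, because the $n$ generating reflections are shared among the components, and each component needs at least its rank. The length is additive over the components. Hence the component $u_i$ of $u$, followed by those $r_j$ that lie in $W_i$, is a factorisation $F_i$ of the component $c_i$ of $c$. Define $F'_i$ in the same way. As $u_i$ and $u'_i$ are conjugate in $W_i$, Proposition~\ref{prophur} gives $F'_i=F_i\cdot\beta_i$, where $\beta_i$ fixes the first position.

A Hurwitz move simply exchanges two commuting factors. So we can bring the reflections of $W_i$ next to the first factor, and apply $\beta_i$ to this initial segment. The projection of the segment to $W_i$ changes from $F_i$ to $F'_i$. Its projection to any other component has the form $(*,1,\dots,1)$, and is unchanged. After doing this for each $i$, we obtain $F'$ up to exchanges of commuting reflections.
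\end{proof}

\begin{remark}
The argument does not use $\ell(u)\ge2$. For $u=u'=1$, it shows that $\Red(c)$ is a single Hurwitz orbit. For any conjugate divisors $u,u'$ of $c$, following the marked factor through the moves shows that $u$ and $u'$ are \emph{strongly conjugate} in Ripoll's sense. This is the sharper form \cite[Thm.~1.16]{These} of Theorem~\ref{thmA}.
\end{remark}

\section{Ramification of $\LL$ and submaximal factorisations}\label{secLL}

It remains to read Theorem~\ref{thmB} off Theorem~\ref{thmtriv}. Here $W$ is irreducible and $n\ge2$.

\subsection{Finite maps}

We use two standard facts on weighted homogeneous maps between irreducible affine cones (see \cite[\S2.4]{Ben} and \cite[Thm.~5.1.5]{LZ}). Such a map is finite if the origin is the only preimage of the origin. If it is finite and onto, the size of a general fibre is the value at $t=1$ of the Hilbert series of the source divided by that of the target.

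Let $\Phi:\BC^m\to\BC^m$ be a finite polynomial map, and $Q$ an irreducible polynomial on the source. Let $P$ be an irreducible equation of $\Phi(\{Q=0\})$. The \emph{ramification index} $e_Q$ is the exponent of $Q$ in $P\circ\Phi$, and $Q$ is \emph{ramified} if $e_Q>1$. The following lemma is classical; it contains the formula of \cite[Thm.~2.1]{These}.

\begin{lemma}\label{lemjac}
At a general point of $\{Q=0\}$, the local degree of $\Phi$ is $e_Q$. The Jacobian of $\Phi$ is $\prod_Q Q^{e_Q-1}$, up to a nonzero constant.
\end{lemma}

\begin{proof}
At a general point, $\Phi$ restricts to a local isomorphism between the smooth hypersurfaces $\{Q=0\}$ and $\{P=0\}$, and $(P\circ\Phi)/Q^{e_Q}$ is nonzero. Take local coordinates $(P,s_2,\dots,s_m)$ on the target. Then an $e_Q$-th root $t_1$ of $P\circ\Phi$ and the functions $t_i=s_i\circ\Phi$ are local coordinates on the source. In these coordinates, $\Phi=(t_1^{e_Q},t_2,\dots,t_m)$. Both claims follow.
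\end{proof}

\subsection{Local degrees of $\LL$}

Theorem~\ref{thmtriv} with $p=1$ shows that $\LL^{-1}(0)=\{0\}$. So $\LL$ is finite, of degree
\[ \frac{2h\cdot3h\cdots nh}{d_1\cdots d_{n-1}}=\frac{n!\,h^n}{|W|}. \]
By Theorem~\ref{thmtriv} with $p=n$, this number is $|\Red(c)|$.

\begin{lemma}\label{lemlocal}
If $y\in Y$ gives the factorisation $(w_1,\dots,w_p)$, then the local degree of $\LL$ at $y$ is $\prod_j|\Red(w_j)|$.
\end{lemma}

\begin{proof}
Take $a'$ close to $a=\LL(y)$, corresponding to a polynomial with simple roots. Split each $\gamma_j$ into lassos around these roots. Theorem~\ref{thmtriv} identifies $\LL^{-1}(a')$ with $\Red(c)$. Since $\LL$ is finite, each $y'\in\LL^{-1}(a')$ is close to one point $y''\in\LL^{-1}(a)$, and $\rho_{y'}(\gamma_j)=\rho_{y''}(\gamma_j)$ for all $j$. By Theorem~\ref{thmtriv} again, $y''=y$ if and only if these elements are the $w_j$. So the points $y'$ close to $y$ correspond to the concatenations of reduced decompositions of $w_1,\dots,w_p$.
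\end{proof}

\subsection{Components of the bifurcation locus}

Let $\Disc$ denote the discriminant of $x^n+a_2x^{n-2}+\dots+a_n$. It is an irreducible polynomial in the $a_i$, of weighted degree $n(n-1)h$, and $D=\Disc\circ\LL$. Put $\CK=\{D=0\}$. By Lemma~\ref{lemfact}, for every $z\in V$,
\begin{equation}\label{eqorder}
\text{the order of }\Delta_{\varphi(z)}\text{ at }f_n(z)\text{ is exactly }\codim L_z.
\end{equation}
Hence $\CK$ is the union, over $\Lambda\in\Lb_2$, of the sets $\CK_\Lambda:=\varphi(Z)$ with $Z\in\Lambda$. If $z\in Z$ and $\varphi(z)=0$, then $f_n(z)$ is a root of $\Delta_0=x^n$, so $z=0$. Thus $\varphi|_Z$ is finite, and $\CK_\Lambda$ is an irreducible hypersurface $\{D_\Lambda=0\}$. As $\LL$ is finite, it maps $\CK_\Lambda$ onto $\{\Disc=0\}$.

A general point of $\{\Disc=0\}$ is a polynomial with one double root and $n-2$ simple roots. A point $y$ above it gives a submaximal factorisation. By \eqref{eqorder} and Lemma~\ref{lemfact}, \emph{$y$ lies on $\CK_\Lambda$ if and only if this factorisation has type $\Lambda$}. In particular, the $\CK_\Lambda$ are pairwise distinct, and every type occurs. By Proposition~\ref{prophur}, divisors of the same type are conjugate, so $r_\Lambda$ depends only on $\Lambda$.

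\subsection{Proof of Theorem~\ref{thmB}}

(a) By Lemma~\ref{lemlocal}, the local degree of $\LL$ is $1$ outside $\CK$, and $r_\Lambda$ at a general point of $\CK_\Lambda$. Lemma~\ref{lemjac} then gives the factorisations of $D$ and $J$.

Let $w$ have type $\Lambda$, and let $(r,r')\in\Red(w)$. Then $r\ne r'$, because $\codim V^w=2$. So $(r',r'^{-1}rr')$ is a second reduced decomposition, and $r_\Lambda\ge2$. Thus the ramified polynomials are exactly the $D_\Lambda$.

Finally, $J$ divides $D$. Conversely, if $J$ divides $P\circ\LL$, then $P$ vanishes on $\LL(\CK_\Lambda)=\{\Disc=0\}$, so $\Disc$ divides $P$.

\medskip
(b) Let $y$ be a general point of $\CK_\Lambda$. Choose the lassos so that the long factor $w$ comes first, and take a small ball $U$ around $y$. The proof of Lemma~\ref{lemlocal} indexes the points of $\LL^{-1}(a')\cap U$ by $\Red(w)$. Any two of these points are joined by a path in the connected set $U-\CK$. Along this path the roots stay close to those of $\Delta_y$, so they trace a power of $\sigma_1$. Hence $\Red(w)$ is a single orbit under $\sigma_1$.

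Under the hypothesis of (b) we have $\det W=\{\pm1\}$, so all reflections are involutions. Then $\sigma_1$ acts on $\Red(w)$ by $(r,r')\mapsto(r',r'rr')=(rw,r'w)$. The size of the orbit is therefore the order of $w$.

\medskip
(c) Comparing Hilbert series, the degree of $\LL:\CK_\Lambda\to\{\Disc=0\}$ is
\[ \lim_{t\to1}\ \frac{1-t^{\deg D_\Lambda}}{1-t^{n(n-1)h}}\cdot\frac{\prod_{i=2}^n(1-t^{ih})}{\prod_{i=1}^{n-1}(1-t^{d_i})}=\frac{(n-2)!\,h^{n-1}}{|W|}\deg D_\Lambda. \]
By Theorem~\ref{thmtriv}, a general fibre is in bijection with the submaximal factorisations of type $\Lambda$ whose long factor is in any prescribed position. There are $n-1$ positions.

\medskip
(d) By (a),
\[ \sum_\Lambda\deg D_\Lambda=\deg D-\deg J=n(n-1)h-\sum_{i=2}^n ih+\sum_{i=1}^{n-1}d_i=\frac{(n-1)(n-2)}{2}\,h+\sum_{i=1}^{n-1}d_i. \]
Summing (c) over $\Lambda$ gives the result. \qed

\end{document}
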